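# One transient measurement determines a piecewise analytic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body at rest is heated once, and its temperature is recorded on an arbitrarily small boundary patch for an arbitrarily short time. We prove that this record determines all inclusions and cavities in the body, a piecewise analytic conductivity, and the Robin coefficient on the cavities. The interfaces are smooth and disjoint, but their number, shape and nesting are arbitrary, and the jumps may have either sign. Every nonzero flux that is nonnegative, or a finite sum of separated terms, will do. For the wave equation every nonzero incoming wave will do. In particular, fixed angle scattering data from one direction determine a piecewise analytic sound speed. We also prove a sharp enclosure formula: one experiment distinguishes two media at exactly twice the travel time to the set where they differ.

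## 1. Introduction

Ikehata and Kawashita [1] asked what one pair of heat flux and boundary temperature reveals about an unknown discontinuity. For a strictly convex cavity, under nondegeneracy hypotheses, they extracted the minimal length of certain broken paths. We show that one such pair determines the whole interior structure, for penetrable discontinuities as well as cavities.

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth connected boundary. A **medium** is a pair $(a,\rho)$ with the following properties.

1. There is a compact $C^\infty$ hypersurface $\Gamma\subset\Omega$ without boundary, possibly disconnected or empty. The components of $\Omega\setminus\Gamma$ are called *phases*. On each phase, $a$ is either zero or the restriction of a positive real-analytic function defined near the closure of the phase.
2. The two one-sided limits of $a$ differ at every point of $\Gamma$.
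3. The union $D$ of the phases where $a=0$ (the *cavities*) satisfies $\overline D\subset\Omega$, and $\Omega\setminus\overline D$ is connected. The function $\rho\in C^\infty(\partial D)$ is real.

The interfaces need not be analytic. Fix exponents $\alpha,\beta\ge0$, not both zero, and on $\Omega\setminus\overline D$ put
$$\gamma=a^\alpha,\qquad c=a^\beta,\qquad s=\sqrt{c/\gamma}.$$
We study weak solutions of
$$c\,\partial_tu=\operatorname{div}(\gamma\nabla u),\qquad \gamma\partial_\nu u+\rho u=0\ \text{ on }\partial D,\tag{H}$$
$$c\,\partial_t^2u=\operatorname{div}(\gamma\nabla u),\qquad \gamma\partial_\nu u+\rho u=0\ \text{ on }\partial D.\tag{W}$$
Here $\nu$ points out of $D$ on $\partial D$ and out of $\Omega$ on $\partial\Omega$. The case $(\alpha,\beta)=(1,0)$ is an unknown conductivity. The case $(0,1)$ is an unknown heat capacity or sound speed.

Throughout, $(a_1,\rho_1)$ and $(a_2,\rho_2)$ are two media with $a_1=a_2$ in a connected collar $\mathcal C$ of $\partial\Omega$ that avoids their interfaces. The set $\Sigma\subset\partial\Omega$ is nonempty and open. Sources and solutions are real.

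### 1.2 Results

**Theorem 1 (heat).** Let $t_0>0$ and $0\ne f\in L^2(\partial\Omega\times(0,t_0))$. Assume that either $f\ge0$, or $f$ is a finite sum of products $\varphi_i(t)g_i(x)$. Let $u_j$ solve (H) in medium $j$, with zero initial data and $\gamma_j\partial_\nu u_j=f$ on $\partial\Omega$. If $u_1=u_2$ on $\Sigma\times(0,t_0)$, then $(a_1,\rho_1)=(a_2,\rho_2)$.

A **wave** is a solution $u\in C(\mathbb R;H^1(\Omega\setminus\overline D))$ of (W) that vanishes for $t\ll0$ and grows at most exponentially. No condition is imposed on $\partial\Omega$. Thus any source on or outside $\partial\Omega$ is allowed, including a single exterior point source.

**Theorem 2 (waves).** Let $u_j$ be a nonzero wave in medium $j$. If $u_1=u_2$ on $V\times\mathbb R$ for some nonempty open $V\subset\mathcal C$, then $(a_1,\rho_1)=(a_2,\rho_2)$.

**Corollary 3 (fixed angle scattering).** Suppose $a_j=1$ near $\partial\Omega$, and extend $a_j$ by $1$ to $\mathbb R^n$. Fix one unit vector $\theta$. If the incident waves $e^{ik\theta\cdot x}$ produce the same far-field patterns in both media for all $k$ in an open subinterval of $(0,\infty)$, then the media are equal.

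A path in $\overline\Omega\setminus D$ is *admissible* if it is piecewise $C^1$ and meets $\Gamma\cup\partial\Omega$ finitely often. Its *travel time* is $\int s\,|dx|$. The infimum of travel times defines a length metric $d$, comparable to the Euclidean one. Points of $D$ are regarded as infinitely distant. Put
$$K=\operatorname{supp}(a_1-a_2),\qquad \mathcal K=K\cup\overline{\{x\in\partial D_1\setminus K:\rho_1(x)\ne\rho_2(x)\}}.$$
Outside $K$ the two media have the same interfaces and cavities. A path sees the same medium until it first hits $\mathcal K$, so
$$L:=d_1(\Sigma,\mathcal K)=d_2(\Sigma,\mathcal K).$$

**Theorem 4 (sharp depth).** Suppose the media differ.

(a) Let $F\in C^2(\mathbb R;L^2(\partial\Omega))$ satisfy $\Sigma\times\{0\}\subset\operatorname{supp}F\subset\overline\Sigma\times[0,\infty)$. Let $u_j$ solve (W), vanish for $t<0$, and satisfy $\gamma_j\partial_\nu u_j=F$ on $\partial\Omega$. Then
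$$\sup\{t:u_1=u_2\text{ on }\Sigma\times(0,t)\}=2L.$$

(b) In Theorem 1 take $f=\varphi(t)g(x)$, where $\operatorname{supp}g=\overline\Sigma$ and $\tau^{-1}\log|\int_0^{t_0}e^{-\tau^2t}\varphi\,dt|\to0$. For example, $\varphi=1$ is allowed. Then
$$\limsup_{\tau\to\infty}\frac1\tau\log\Big\|\int_0^{t_0}e^{-\tau^2t}(u_1-u_2)\,dt\Big\|_{L^2(\Sigma)}=-2L.$$

By finite speed of propagation, no collection of wave experiments on $\Sigma$ distinguishes the media before time $2L$. So one experiment sees as deep as all experiments together. In (b), medium 2 can be any trial medium, and the formula gives the exact depth to which it is correct.

### 1.3 Previous results

*Enclosure method.* The formula of [1] was extended to several convex cavities in [3]. For inclusions with a contrast of one sign, one measurement gives $\operatorname{dist}(\partial\Omega,\text{inclusion})$ [2]. Mixtures of different types of cavities are studied in [4]. These results extract shortest lengths relative to a known background.

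*Impenetrable obstacles.* One thermal measurement determines an insulated boundary or cavity in a known conductor [5, 6]. For unknown Robin coefficients, see [7], which uses two measurements, and [8]. Those arguments use the boundary condition on the obstacle and do not apply to inclusions.

*All measurements.* The full boundary map determines piecewise analytic electrical conductivities [9] and thermal inclusions [10, 11]. Full exterior data determine piecewise smooth wave speeds under mild conditions [12]. For thermal inclusions and one measurement there is the local stability result [13].

*One special measurement.* The Bukhgeim–Klibanov method [14] needs a nonvanishing interior state. For a body at rest, uniqueness is known for inputs engineered to encode infinitely many experiments [15, 16, 17]. Alberti, Sanna and Santacesaria [18] proved that one random heat flux almost surely determines a $W^{2,\infty}$ conductivity within a finite-dimensional class. Harrach [19] proved that one generic current determines piecewise polynomial conductivities on polyhedral partitions. Certain piecewise constant speeds are determined by one passive measurement under admissibility conditions [20].

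*Fixed angle scattering.* Two opposite directions determine a smooth potential [21], and the convex support of a bounded potential that has one sign near the edge of its support [22]. For sound speeds close to a constant, see [23].

To my knowledge, Theorems 1 and 2 and Corollary 3 are new already for one homogeneous inclusion of general smooth shape with known contrast. They require no convexity, smallness, ordering of the two media, or finite-dimensional prior, and no designed or generic input.

### 1.4 Scope and method

We do not treat general $C^\infty$ coefficients, interfaces with corners, or heat fluxes outside the two stated classes. We prove no stability estimate.

Some relation between $\gamma$ and $c$ is necessary. In the unit ball, let $R$ be an increasing piecewise linear bijection of $[0,1]$ that is the identity near $1$. For radial fluxes, the piecewise analytic coefficients
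$$\gamma=(R(r)/r)^{n-1}/R'(r),\qquad c=(R(r)/r)^{n-1}R'(r)$$
give the same data as $\gamma=c=1$, by the substitution $r\mapsto R(r)$.

The proof examines the points where the signal first reaches $K$. The two interfaces may cross infinitely often there, so $a_1-a_2$ has no sign. We prove a dichotomy. Either the signal arrives from one side at almost normal incidence, and an elliptic estimate detects the discrepancy. Or $K$ is locally a union of thin layers with matching data on both faces, and each layer can be given its own sign in an energy identity.

The borrowed tools are Agmon's weighted identity, the factorization of [24], the parameter-elliptic treatment of interior transmission problems [25], the monotonicity identity of Kang–Seo–Sheen [26] and Ikehata, and a local form of Blagoveshchenskii's identity.

## 2. Arrival functions

Fix a medium and let $X=\Omega\setminus D$, which contains $\partial D$. Define
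$$\mathcal E_\tau(w,v)=\int_X(\gamma\nabla w\cdot\nabla v+\tau^2cwv)\,dx-\int_{\partial D}\rho wv\,dS.$$
The trace inequality gives $\mathcal E_\tau(v,v)\ge(\tau^2-C)\int cv^2$. All $O(\cdot)$ estimates involving $\tau$ refer to $\tau\to+\infty$.

A **family** is a smooth map $\tau\mapsto w(\cdot,\tau)\in H^1(\Omega\setminus\overline D)$, defined for large $\tau$, such that:

- $\mathcal E_\tau(w,v)=0$ for all $v\in H^1$ vanishing near $\partial\Omega$;
- for each compact $Q\subset X$ there is $C$ with $\|\partial_\tau^kw\|_{L^2(Q)}=O(e^{C\tau})$ for every $k$.

Its **arrival function** is
$$T(x)=\sup\{t:\ \|w\|_{L^2(B(x,r)\cap X)}=O(e^{-t\tau})\text{ for some }r>0\},\qquad x\in X.$$
We put $T=+\infty$ in $D$. The family is **regular** if $T$ is finite and continuous on $X$, and is locally Lipschitz with $|\nabla T|\le s$ in each phase where $a>0$. Then $T$ changes by at most the travel time along any admissible path in $X$.

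**Lemma 5.** Let $Q\Subset\Omega$ be a Lipschitz domain. Let $v$ be a family, or a difference of families for two media, and suppose $Q$ lies in a non-cavity phase of each medium involved. If $\|v\|_{L^2(Q)}=O(e^{-t\tau})$, then every $(x,\tau)$-derivative of $v$ is $O(e^{-t'\tau})$ uniformly on $\overline Q$, for each $t'<t$.

*Proof.* Apply elliptic regularity for smooth transmission and Robin problems to the equation and its $\tau$-derivatives. Each step costs a power of $\tau$. So all Sobolev norms of $v$ on $Q\times(\tau,\tau+1)$ are $O(e^{C\tau})$, with $C$ independent of the order. Interpolate between $L^2$ and a sufficiently high order, and use Sobolev embedding. ∎

In particular, if $T>t$ on a compact subset of $X$, then all one-sided derivatives of $w$ are $O(e^{-t\tau})$ near that set.

**Lemma 6 (backward rays).** Let $w$ be regular, $x\in X$ and $0<r<d(x,\partial\Omega)$. There is a shortest path of $d$-length $r$ starting at $x$ along which $T$ decreases at unit rate.

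*Proof.* Write $d=d(x,\cdot)$, so that $\gamma|\nabla d|^2\le c$ almost everywhere. Let
$$\psi=\chi(d)\,e^{(1-\varepsilon)\tau(r-d)},$$
where the cutoff $\chi$ equals $1$ for $d\le r-\varepsilon$ and $0$ for $d\ge r$. The equation $\mathcal E_\tau(w,\psi^2w)=0$ gives
$$(\tau^2-C)\int c\psi^2w^2\le\mathcal E_\tau(\psi w,\psi w)=\int\gamma|\nabla\psi|^2w^2.$$
For large $\tau$, the part of the last integral over $\{d<r-\varepsilon\}$ is absorbed on the left. Hence
$$T(x)\ge(1-\varepsilon)r-\varepsilon+\min_{r-\varepsilon\le d\le r}T.$$
Letting $\varepsilon\to0$, we find $p$ with $d(x,p)=r$ and $T(p)\le T(x)-r$. A shortest path from $x$ to $p$ exists because the length space is compact. It avoids $\partial\Omega$, and $T$ is $1$-Lipschitz along it. So $T$ decreases at exactly unit rate. ∎

## 3. An estimate at an interface

Let $S$ be a smooth hypersurface patch, with boundary normal coordinates $(y,z)$ on a one-sided box $Q=\{|y|\le r,\ 0\le z\le r\}$. Let $a_1,a_2$ be smooth and positive on $Q$, with $s_1,s_2\ge s_0>0$. Let $\phi=\phi(y)$ be smooth and real, with Euclidean gradient $|\nabla\phi|\le s_0/2$ on $Q$. Put
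$$\mathcal L_j=e^{\tau\phi}(\operatorname{div}\gamma_j\nabla-\tau^2c_j)e^{-\tau\phi}.$$

**Lemma 7.** In each case below there are $k$ and $C$ such that the estimate holds for all large $\tau$ and all $v_j\in C^\infty(Q)$ supported in $\{|y|\le r/2,\ z\le r/2\}$.

(a) If $a_1-a_2=z^me$, where $m\ge0$ is an integer and $e$ is smooth and nowhere zero, then
$$\|v_1\|_{L^2(Q)}\le C\tau^k\Big(\sum_j\|\mathcal L_jv_j\|_{H^k(Q)}+\|v_1-v_2\|_{H^k(S)}+\|\gamma_1\partial_zv_1-\gamma_2\partial_zv_2\|_{H^k(S)}\Big).$$

(b) For any fixed smooth $\varrho$,
$$\|v_1\|_{L^2(Q)}\le C\tau^k\big(\|\mathcal L_1v_1\|_{H^k(Q)}+\|\gamma_1\partial_zv_1+\varrho v_1\|_{H^k(S)}\big).$$

*Proof.* Write the Euclidean metric as $dz^2+g_z$ and its volume element as $\omega\,dy\,dz$. With $p_j=\gamma_j\omega$,
$$\omega\mathcal L_j=\partial_zp_j\partial_z-\mathcal A_j.$$
The tangential operator $\mathcal A_j$ has principal symbol $p_j\mu_j^2$ in $(\xi,\tau)$, where
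$$\mu_j^2=q+\tau^2s_j^2,\qquad q=\sum_{k,l}g_z^{kl}(\xi_k+i\tau\partial_k\phi)(\xi_l+i\tau\partial_l\phi).$$
Since $\operatorname{Re}q\ge|\xi|_g^2-\tau^2s_0^2/4$, we can choose the root with $\operatorname{Re}\mu_j\gtrsim|\xi|+\tau$.

Extend the coefficient functions, including $\partial_k\phi$, to all $y\in\mathbb R^{n-1}$. To do so, compose them with a smooth map into $\{|y|<r\}$ that is the identity near $\{|y|\le r/2\}$ and constant outside a compact set. This preserves all pointwise hypotheses.

We use classical pseudodifferential operators in $y$ with parameter $\tau$ [27, §9], and the norms $\|v\|_k=\|(\tau^2-\Delta_y)^{k/2}v\|_{L^2}$. The sign $\equiv$ means equality modulo order $-\infty$.

*Factorization.* Solving successively for homogeneous terms gives first-order operators $\Lambda_j(z)$, with principal symbols $p_j\mu_j$, such that
$$\partial_z\Lambda_j\equiv\Lambda_jp_j^{-1}\Lambda_j-\mathcal A_j.\tag{1}$$
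Each step only requires division by $2\mu_j$. Put $\zeta_j=p_j\partial_zv_j+\Lambda_jv_j$. Then
$$\partial_z\zeta_j-\Lambda_jp_j^{-1}\zeta_j=\omega\mathcal L_jv_j+R_jv_j,\qquad \partial_zv_j+p_j^{-1}\Lambda_jv_j=p_j^{-1}\zeta_j,$$
with $R_j$ of order $-\infty$. By Gårding's inequality, $\Lambda_jp_j^{-1}$ and $p_j^{-1}\Lambda_j$ are accretive in any given norm $\|\cdot\|_k$ for large $\tau$. Integrate the first equation down from $z=r$, where $\zeta_j=0$, and the second up from $z=0$. This gives
$$\sup_z\|\zeta_j\|_k\le C\int_0^r\|\mathcal L_jv_j\|_k\,dz+\frac C\tau\sup_z\|v_j\|_0,\tag{2}$$
$$\sup_z\|v_j\|_0\le\|v_j(0)\|_0+C\sup_z\|\zeta_j\|_0.\tag{3}$$

*Proof of (b).* At $z=0$,
$$(\Lambda_1-\omega\varrho)v_1=\zeta_1-\omega(\gamma_1\partial_zv_1+\varrho v_1).$$
The operator on the left is elliptic with parameter, so this bounds $v_1(0)$. Combine with (2) and (3), and absorb the term containing $C/\tau$.

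*Proof of (a).* Let $Z=\Lambda_1-\Lambda_2$. We claim that for large $\tau$,
$$\|v\|_0\le C\|Z(0)v\|_{m+1}.\tag{4}$$
Subtracting the equations (1) gives
$$Zp_1^{-1}\Lambda_1+\Lambda_2p_1^{-1}Z\equiv\partial_zZ+z^mH,\tag{5}$$
where
$$z^mH=\mathcal A_1-\mathcal A_2-\Lambda_2(p_1^{-1}-p_2^{-1})\Lambda_2.$$
The operator $H$ is smooth in $z$, because $p_1-p_2$ and $c_1-c_2$ are divisible by $z^m$ and all these operators are tangential. Its symbol of degree two is
$$\eta=\frac{p_1^2\mu_1^2-p_2^2\mu_2^2}{z^mp_1}=\frac{\omega^2(a_1^{\alpha+\beta}-a_2^{\alpha+\beta})}{z^mp_1}\,(\vartheta q+\tau^2),\qquad \vartheta=\frac{a_1^{2\alpha}-a_2^{2\alpha}}{a_1^{\alpha+\beta}-a_2^{\alpha+\beta}}.$$
The first factor never vanishes, and $\vartheta$ extends smoothly to $z=0$. By Cauchy's mean value theorem, $\vartheta=\frac{2\alpha}{\alpha+\beta}\bar a^{\alpha-\beta}$ for some $\bar a$ between $a_1$ and $a_2$. Therefore $0\le\vartheta\le2/s_0^2$, and
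$$\operatorname{Re}(\vartheta q+\tau^2)\ge\vartheta|\xi|_g^2+\tau^2/2.$$
So $\eta$ is elliptic with parameter when $\alpha>0$.

Let $\sigma_i$ be the term of degree $1-i$ in the symbol of $Z$. Put $\ell=\mu_1+p_2\mu_2/p_1$, which is elliptic. Equation (5) gives $\ell\sigma_0=z^m\eta$ and, for $i\ge1$,
$$\ell\sigma_i=\partial_z\sigma_{i-1}+O(z^m)+r_i.$$
Here $r_i$ is linear in $\sigma_0,\dots,\sigma_{i-1}$ and their $(y,\xi)$-derivatives. By induction,
$$\sigma_i=\frac{m!}{(m-i)!}\,z^{m-i}\,\eta\,\ell^{-i-1}+O(z^{m-i+1}),\qquad 0\le i\le m.$$
Thus $Z(0)$ has order $1-m$ and principal symbol $m!\,\eta\,\ell^{-m-1}$. This proves (4) when $\alpha>0$.

When $\alpha=0$, the operator $H$ is multiplication by $\tau^2$ times a nonvanishing function. The recursion is linear, so $\tau^2$ factors out of every $\sigma_i$. Then $Z(0)\equiv\tau^2\widetilde Z$, with $\widetilde Z$ elliptic with parameter of order $-1-m$. Again (4) follows.

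Finally, at $z=0$,
$$Zv_1=\zeta_1-\zeta_2-(p_1\partial_zv_1-p_2\partial_zv_2)-\Lambda_2(v_1-v_2).$$
By (4) this bounds $v_1(0)$, and hence $v_2(0)$. Use (2) with $k=m+1$ and (3), sum over $j$, and absorb the terms containing $C/\tau$. ∎

## 4. The first arrival at a discrepancy

Assume $K\neq\emptyset$. Let $w_j$ be regular families for the two media, with arrival functions $T_j$. Put
$$U=w_1-w_2,\qquad T^*=\min_K\min(T_1,T_2),\qquad A=\{\min(T_1,T_2)<T^*\},$$
$$\mathcal O=\Omega\setminus(K\cup\overline{D_1}).$$
The number $T^*$ is finite, and it is attained by lower semicontinuity. The set $A$ is relatively open in $X_1\setminus K=X_2\setminus K$. Let $G_\delta$ be the open set of points joined to $A\cap\mathcal O$ by a path in $\mathcal O$ of Euclidean length less than $\delta$.

**Proposition 8.** There is no $\delta>0$ such that
$$\|U\|_{L^2(G_\delta)}=O(e^{-(T^*+\delta)\tau}).\tag{6}$$

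*Proof.* Suppose (6) holds. Then $T_1=T_2$ at every point of $G_\delta$ where one of them is below $T^*+\delta$. By continuity, $T_1=T_2$ on $\overline A\cap\Omega$. Consider the nonempty compact set
$$M=\{x\in K:\min(T_1,T_2)(x)=T^*\}.$$
Lemma 6 gives $M\subset\overline A$. So $T_1=T_2=T^*$ on $M$.

Take a point of $M$ as the origin, and a small ball $B$ around it. In $B$ each medium has two *sides* if its interface passes through $0$, and otherwise the single side $B$. On each side, $a_j$ is the restriction of an analytic function on $B$, called a *branch*. Two branches of the same medium differ everywhere in $B$.

At least one interface passes through $0$. Otherwise $a_1$ and $a_2$ would be analytic in $B$ and equal near a point of $A$, contradicting $0\in K$.

Call the point **thin** if, in suitable Cartesian coordinates $(\bar x,x_n)$ near $0$, the following hold.

- Both interfaces are graphs $x_n=h_j(\bar x)$, with $h_j(0)=0$ and $\nabla h_j(0)=0$.
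- The media have a common branch $b>0$ on the sides $x_n<h_j$, and a common branch $b'$ on the sides $x_n>h_j$.
- With $P=\{x_n<\min h_j\}$ and $P'=\{x_n>\max h_j\}$, we have $0\in\overline{A\cap P}$, and either $b'=0$ or $0\in\overline{A\cap P'}$.

We use the following observation. Let $P\subset\mathcal O\setminus\Gamma_1$ be one side of a Lipschitz graph through $0$, with $0\in\overline{A\cap P}$. Then the part of $P$ near $0$ lies in $G_\delta$. By Lemma 5, on $\overline P$ near $0$,
$$T_1=T_2,\quad\text{and all derivatives of }U\text{ are }O(e^{-(T^*+3\delta/4)\tau}).\tag{7}$$
This includes $U$ itself, and the derivatives are taken from within $P$.

Steps 1–3 show that every point of $M$ is thin. Step 4 shows that this is impossible. Suppose first that $0\in M$ is not thin.

**Step 1. The signal arrives from one side.**

The set $A$ avoids $\Gamma_1\cup\Gamma_2$ near $0$. Indeed, suppose points of $A\cap(\Gamma_1\cup\Gamma_2)$ tend to $0$. Near each of them the two interfaces coincide and have the same branches on corresponding sides. In the limit the interfaces are tangent at $0$, with the same orientation. Since $A$ is relatively open, it meets every non-cavity side near each of these points. So $0$ would be thin.

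After shrinking $B$, we therefore have $T_1,T_2\ge T^*$ on $(\Gamma_1\cup\Gamma_2)\cap B$.

A short backward ray from $0$ lies in $A$, apart from $0$ itself. It therefore stays in one side $\Pi_j$ of each medium. The two corresponding branches agree near the ray, so they are one function $b>0$. Put $P=\Pi_1\cap\Pi_2$. Let $d_b$ be the distance of the smooth metric $s_b^2\,dx^2$ on $B$, where $s_b=b^{(\beta-\alpha)/2}$. We work in a geodesically convex neighbourhood of $0$, where $d_b$ is smooth off the diagonal.

For small $r$ and $p\in P$ near $0$,
$$T_j(p)=T^*-r\quad\Longrightarrow\quad\{x:d_b(p,x)<r\}\subset P.\tag{8}$$
Indeed, along a geodesic from $p$, the function $T_j$ grows at most at unit rate until the geodesic leaves $P$, and $T_j\ge T^*$ at the exit point.

Apply (8) to the endpoint $p$ of a backward ray of length $r$ from $0$. Since $d_b(p,0)\le r$, we obtain a ball in $P$ with $0$ on its smooth boundary. Each interface through $0$ is tangent to this ball, and $\Pi_j$ contains the ball. So near $0$,
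$$P=\{x_n<h(\bar x)\},$$
where $h$ is the minimum of one or two smooth functions $h_j$ that vanish to second order at $0$.

If a point of $A\setminus P$ lies near $0$, then $a_1=a_2$ around it. It must then lie on the second side of both media, and the second branches must agree. If such points accumulated at $0$, the origin would be thin. Shrinking $B$ again, we have
$$A\cap B\subset P.$$
By (7), $T_1=T_2=:T$ on $\partial P$ near $0$.

**Step 2. The incidence is almost normal.**

Let $s_0>0$ be a lower bound for $s_1$ and $s_2$. We claim that
$$|T(x)-T(\tilde x)|\le\frac{s_0}4|x-\tilde x|\qquad\text{for }x,\tilde x\in\partial P\text{ near }0.\tag{9}$$

Fix $r$ small compared with $B$. Let $x\in X_j\setminus P$ be close to $0$, so that $T_j(x)\ge T^*$. Follow a backward ray in medium $j$ from $x$ to a point $p$ with $T_j(p)=T^*-r$. Then $p\in P$. Travelling along this ray from $p$ to $x$, let $x'$ be the first point on $\partial P$. With $\psi=T^*-r+d_b(p,\cdot)$, we have
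$$T_j(x)\ge T_j(x')+s_0|x-x'|,\qquad T_j(x')\ge\psi(x').\tag{10}$$
Since $T_j(x')\ge T^*$, it follows that $x'\to0$ as $x\to0$.

Any limit $p_\infty$ of the points $p$, as $x\to0$, satisfies $T_j(p_\infty)=T^*-r$. Hence $p_\infty\in P$, and (10) gives $d_b(p_\infty,0)\le r$. By (8), the $r$-ball about $p_\infty$ lies in $P$ and touches $\partial P$ at $0$. So the gradient of $d_b(p_\infty,\cdot)$ at $0$ is $s_b(0)e_n$. By compactness, for every choice of rays,
$$\psi(\tilde x)\to T^*,\qquad\nabla\psi(\tilde x)\to s_b(0)e_n\qquad\text{as }x,\tilde x\to0.\tag{11}$$

Now let $\tilde x\in\partial P$, with $x$ and $\tilde x$ sufficiently close to $0$. The Lipschitz constant of $h$ tends to zero on shrinking neighbourhoods of $0$. So (11) gives
$$\psi(\tilde x)-\psi(x')\le\frac{s_0}4|\tilde x-x'|.$$

We also have $T_j(\tilde x)\le\psi(\tilde x)$, because the $d_b$-geodesic from $p$ to $\tilde x$ stays in $P$ until its endpoint. Its initial part of length $r$ does so by (8). Its remaining part is close to $0$ and almost parallel to $e_n$ by (11). Hence $x_n-h(\bar x)$ strictly increases along that part, and reaches zero only at the end.

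For $x\in\partial P$, these two inequalities and (10) give
$$T(\tilde x)-T(x)\le\frac{s_0}4|\tilde x-x'|-s_0|x-x'|\le\frac{s_0}4|\tilde x-x|.$$
Exchanging $x$ and $\tilde x$ proves (9).

For general $x\in X_j\setminus P$ near $0$, let $\pi x$ be a nearest point of $\partial P$. Then $|x'-\pi x|\le2|x-x'|$, so (9) and (10) give
$$T_j(x)\ge T(\pi x)+\frac{s_0}2|x-\pi x|.\tag{12}$$

**Step 3. Almost normal incidence is impossible.**

There are smooth patches $S\subset\partial P$ arbitrarily close to $0$ such that, just beyond $S$, one of the following holds. Here $z$ is the distance to $S$.

(i) Both $a_j$ are smooth and positive, and $a_1-a_2=z^me$ with $e$ smooth and nowhere zero.

(ii) Exactly one medium, say the second, has a cavity, and $a_1$ is smooth and positive.

If the two interfaces do not coincide near $0$, choose a patch of $\partial P$ that lies on only one of them. Beyond it, one medium has the branch $b$ and the other has a different branch. This gives (ii), or (i) with $m=0$.

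If the interfaces coincide near $0$, the second branches are different because $0\in K$. If one of them is zero, we have (ii). Otherwise their difference is a nonzero analytic function, so it cannot vanish to infinite order on the interface. Let $m$ be the least order of a normal derivative that is not identically zero on the part of the interface under consideration. A patch on which that derivative does not vanish gives (i).

Choose $S$ so close to $0$ that (7), (9) and (12) apply, and that $T<T^*+\delta/2$ on $S$.

In coordinates $y$ on $S$, minimize $T(y)+\lambda|y|^2$ over a small closed ball. For large $\lambda$ there is an interior minimum point $y_0$. Put
$$\phi(y)=T(y_0)+\lambda|y_0|^2-\lambda|y|^2-|y-y_0|^2.$$
Then $\phi\le T$, with equality only at $y_0$. By (9), $|\nabla\phi(y_0)|\le s_0/4$. Extend $\phi$ to be independent of $z$, and take a small box $Q$ beyond $S$, centred at $y_0$, on which $|\nabla\phi|\le s_0/2$. By (12), for each medium with $a_j>0$ in $Q$,
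$$T_j>\phi\ \text{ on }Q\setminus\{(y_0,0)\},\qquad T_j(y_0,0)=\phi(y_0).\tag{13}$$

Let $v_j=\chi e^{\tau\phi}w_j$, where $\chi$ is a cutoff of small support equal to $1$ near $(y_0,0)$. By (13) and Lemma 5, every term containing a derivative of $\chi$ is exponentially small in all Sobolev norms. In particular $\mathcal L_jv_j$ is exponentially small.

The boundary terms in Lemma 7 are exponentially small too. In case (i), the transmission conditions express $w_1-w_2$ and $\gamma_1\partial_zw_1-\gamma_2\partial_zw_2$ on $S$ through the Cauchy data of $U$ from $P$. In case (ii), the same is true of $\gamma_1\partial_zw_1-\rho_2w_1$, by the Robin condition for $w_2$. Now use (7) and $\phi<T^*+\delta/2$.

Lemma 7 gives $\|v_1\|_{L^2(Q)}=O(e^{-\varepsilon\tau})$ for some $\varepsilon>0$. Thus $T_1\ge\phi+\varepsilon$ at interior points of $Q$ near $(y_0,0)$. This contradicts (13) and the continuity of $T_1$. Hence every point of $M$ is thin.

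**Step 4. Thin layers are impossible.**

Cover $M$ by finitely many small charts as in the definition of a thin point. In each chart, (7) holds on $\overline P$, and also on $\overline{P'}$ if $b'>0$. Let $E\subset K$ be the union of the regions strictly between the two graphs. On $E$ we have $a_1\ne a_2$.

We define a vector field $Y$ on $E$. Where $a_1>a_2>0$, put
$$Y=w_1(\gamma_1\nabla w_1-\gamma_2\nabla w_2)-\gamma_2U\nabla w_2.$$
The equations for $w_1$ and $w_2$ give
$$\operatorname{div}Y=(\gamma_1-\gamma_2)|\nabla w_1|^2+\tau^2(c_1-c_2)w_1^2+\gamma_2|\nabla U|^2+\tau^2c_2U^2.\tag{14}$$
Where $a_1>a_2=0$, put
$$Y=\gamma_1\big(w_1\nabla\partial_\tau w_1-(\partial_\tau w_1)\nabla w_1\big),\qquad\text{so that}\qquad\operatorname{div}Y=2\tau c_1w_1^2.\tag{15}$$
Where $a_2>a_1$, use the same definitions with the two media exchanged. Thus $\operatorname{div}Y\ge0$ throughout $E$.

The divergence theorem holds on $E$ with no contribution from the contact set $\{h_1=h_2\}$, however irregular that set is. To see this, localize in one chart by a partition of unity. On $\{h_1<x_n<h_2\}$ the localized field is the restriction of a smooth compactly supported field $\widetilde Y$. For $i<n$, the function
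$$\bar x\mapsto\int_{h_1}^{\max(h_1,h_2)}\widetilde Y_i(\bar x,x_n)\,dx_n$$
is Lipschitz and compactly supported, and its gradient vanishes almost everywhere on $\{h_2\le h_1\}$. Integrating its $i$-th derivative and summing over $i$, and integrating $\partial_n\widetilde Y_n$ directly, gives the formula. The region $\{h_2<x_n<h_1\}$ is treated in the same way.

Choose a smooth $\chi\ge0$, compactly supported in the union of the charts and equal to $1$ near $M$. Then
$$\int_E\chi\operatorname{div}Y\,dx=\int_{\Gamma_1\triangle\Gamma_2}\chi\,Y\cdot\nu_E\,dS-\int_E\nabla\chi\cdot Y\,dx.\tag{16}$$

Consider the surface integral. Across each face of $E$ lies $P$ or $P'$.

- In case (14), the transmission conditions show that the traces of $U$ and of $(\gamma_1\nabla w_1-\gamma_2\nabla w_2)\cdot\nu_E$ obey the bound in (7).
- In case (15), $Y\cdot\nu_E=0$ on $\partial D_1$, because $w_1$ and $\partial_\tau w_1$ satisfy the same Robin condition. On $\partial D_2$ the same expression formed from $w_2$ vanishes. So there $Y\cdot\nu_E$ is a sum of products, each with a factor controlled by (7).

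In both cases the remaining factors are $O(e^{-(T^*-\delta/4)\tau})$, because $T_j\ge T^*$ on $K$. The surface integral is therefore $O(e^{-(2T^*+\delta/2)\tau})$.

On the compact set $K\cap\operatorname{supp}\nabla\chi$, which avoids $M$, both $T_j$ exceed $T^*$ by a fixed amount. So (16) and Lemma 5 give, for some $\varepsilon>0$,
$$\int_E\chi\operatorname{div}Y\,dx=O(e^{-2(T^*+\varepsilon)\tau}).\tag{17}$$

Since $M\subset K$, there are balls in $E$ arbitrarily close to a point of $M$. After relabelling the media, choose a ball $B'\Subset E$ on which $\chi=1$, $a_1>a_2$ and $T_1<T^*+\varepsilon$. By (14), (15), (17) and $\alpha+\beta>0$, at least one of $w_1$ and $\nabla w_1$ is $O(e^{-(T^*+\varepsilon)\tau})$ in $L^2(B')$. In the second case, testing the equation with $\chi_0^2w_1$, where $\chi_0\in C_c^\infty(B')$, gives the same bound for $\chi_0w_1$. In either case $T_1\ge T^*+\varepsilon$ in $B'$, a contradiction. ∎

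Let $W$ be the component of $\Omega\setminus(K\cup\overline{D_1})$ that contains the collar $\mathcal C$.

**Corollary 9.** If $w_1,w_2$ are regular families and $\|w_1-w_2\|_{L^2(W)}=O(e^{-t\tau})$ for every $t$, then $a_1=a_2$.

*Proof.* Suppose $K\ne\emptyset$. By Lemma 6, $T_j$ has no local minimum in $X_j$. So no component of $\{T_j<T^*\}$ is relatively compact in $\Omega$, and each component meets $\mathcal C$. Such a component avoids $K$. It is an open connected subset of a manifold with boundary, so it stays connected when $\partial D_j$ is removed. Hence $A\cap\mathcal O\subset W$ and $G_\delta\subset W$. This contradicts Proposition 8. ∎

## 5. Waves

Write $\widehat u(\tau)=\int e^{-\tau t}u(t)\,dt$. We use two classical facts.

*Laplace transforms.* If $u$ is continuous with values in a Hilbert space, vanishes for $t\ll0$ and grows at most exponentially, then
$$\limsup_{\tau\to+\infty}\tau^{-1}\log\|\widehat u(\tau)\|=-\inf\operatorname{supp}u.\tag{18}$$
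See [28, Appendix 2] for the scalar case. The general case follows by taking inner products.

*Holmgren's theorem* [29, Theorem 8.6.5]. If a distribution solves a homogeneous linear equation with analytic coefficients and vanishes on one side of a noncharacteristic $C^1$ hypersurface, then it vanishes near that hypersurface.

Put $t_u(x)=\inf\{t:(x,t)\in\operatorname{supp}u\}$. For $u$ vanishing at $t\ll0$, this function is lower semicontinuous, with values in $(-\infty,\infty]$.

**Lemma 10.** Let $G\subset\Omega\setminus\overline D$ be open. Let $u\in C(\mathbb R;H^1(G))$ solve the wave equation in $G\times\mathbb R$ and vanish for $t\ll0$. If an admissible path in $G$ from $x$ to $x'$ has travel time $l$, then $t_u(x')\ge t_u(x)-l$.

The path may also start on an open piece of $\partial\Omega$ or $\partial D$ bordering $G$, on which $u$ has zero Cauchy data before time $t_1$. Then $t_u(x')\ge t_1-l$.

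*Proof.* First let the coefficients be analytic in $B(x,R)$. Take $\sigma>\sup_{B(x,R)}s$ and a finite $t_1\le t_u(x)$. Put
$$\phi(x')=t_1-\sigma|x'-x|-\frac{\varepsilon}{R-|x'-x|}.$$
If $t_u-\phi$ were negative somewhere, it would attain a negative minimum $-\lambda$ at an interior point other than $x$. The support of $u$ would then touch the surface $t=\phi-\lambda$ from one side. This surface is noncharacteristic because $|\nabla\phi|>s$, which contradicts Holmgren's theorem. Letting $\varepsilon\to0$ gives $t_u(x')\ge t_1-\sigma|x'-x|$. Subdividing the path proves the lemma within a phase.

That argument uses the equation only at times before $t_1$. Suppose that $u$ vanishes before $t_1$ on one side of an interface, near a given point. At those times, $u$ solves on both sides the equation whose coefficients are continued analytically from the other side. So the argument applies across the interface. It shows that the two one-sided limits of $t_u$ agree with its value on the interface.

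For zero Cauchy data, extend $u$ by zero, continue the coefficients analytically, and argue in the same way. ∎

If $u$ is a nonzero wave, then $\widehat u$ is a family, and its arrival function is $t_u$ by (18). By Lemma 10 and the connectedness of $\Omega\setminus\overline D$, this function is finite and Lipschitz, with $|\nabla t_u|\le s$. On $\partial D$ it equals its interior limit, by the definition of support. So **the Laplace transform of a nonzero wave is a regular family.**

**Proof of Theorem 2.** Lemma 10, applied to $u_1-u_2$, gives $u_1=u_2$ in $W\times\mathbb R$. Corollary 9 gives $a_1=a_2$. Hence $W=\Omega\setminus\overline{D_1}$ and $u_1=u_2$ everywhere.

Subtracting the Robin conditions gives $(\rho_1-\rho_2)u_1=0$ on $\partial D_1$. If $\rho_1\ne\rho_2$ somewhere, then $u_1$ has zero Cauchy data on an open piece of $\partial D_1$ for all time. Lemma 10 then gives $u_1=0$, a contradiction. ∎

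**Proof of Corollary 3.** Enlarge $\Omega$ to a ball. By Rellich's lemma, the total fields agree near $\partial\Omega$ for $k$ in the given interval. The cutoff resolvent of a compactly supported self-adjoint perturbation of this type continues meromorphically from $\operatorname{Im}k>0$ across the positive real axis (black box scattering [30]). So the fields also agree there at $k=i\tau$, for large $\tau$.

After multiplication by $\tau^{-4}$, these fields are the Laplace transforms of the solutions of (W) with incident wave $(t-\theta\cdot x)_+^3/6$. The restrictions of those solutions to $\Omega$ are nonzero waves that agree near $\partial\Omega$. Apply Theorem 2. ∎

**Proof of Theorem 4(a).** We may cut off $F$ at late times, so that the $u_j$ are waves. Finite speed of propagation gives $T_j=t_{u_j}\ge d_j(\Sigma,\cdot)$. Also $T_j$ tends to $0$ at each point of $\Sigma$, since otherwise $F$ would vanish near a point of $\Sigma\times\{0\}$. Lemma 10 now gives
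$$T_j=d_j(\Sigma,\cdot).$$

Before time $L$ neither wave reaches $\mathcal K$, so the two waves coincide. Their difference solves the homogeneous problem away from $\mathcal K$, with zero Neumann data on $\partial\Omega$. By finite speed of propagation it vanishes on $\{t\ge L,\ d_1(\Sigma,x)<2L-t\}$. Hence $u_1=u_2$ on $\Sigma\times(0,2L)$.

Suppose that $u_1=u_2$ on $\Sigma\times(0,2L')$ for some $L'>L$.

First assume $d_j(\Sigma,K)=L$, so that $T^*=L$. Each $x\in A\cap\mathcal O$ is joined to $\Sigma$ by an admissible path of travel time less than $L$. This path avoids $K$. After a small perturbation it lies in $\mathcal O$, except for its starting point. Lemma 10 gives $t_{u_1-u_2}(x)\ge2L'-L$, and then
$$t_{u_1-u_2}\ge2L'-L-C\delta\ge L+\delta\quad\text{on }G_\delta$$
for small $\delta$. This implies (6), contradicting Proposition 8.

Otherwise $d_j(\Sigma,K)>L$, possibly because $K$ is empty. Then there is $x\in\partial D_1\setminus K$ with
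$$\rho_1(x)\ne\rho_2(x),\qquad d_1(\Sigma,x)<\min\{L',d_1(\Sigma,K)\}.$$
By Lemma 10, $u_1=u_2$ near $x$ before time $L'$. Subtracting the Robin conditions shows that $u_1$ has zero Cauchy data there before time $L'$. Lemma 10 gives $T_1(x)\ge L'$, contradicting $T_1(x)=d_1(\Sigma,x)$. ∎

## 6. Heat

Extend $f$ by zero for $t>t_0$, and solve (H) for all $t>0$. The energy estimate gives
$$\int_{t_0}^\infty(1+t)^ke^{-\tau^2t}\|u_j(t)\|_{H^1}\,dt=O(e^{-t_0\tau^2})\quad\text{for every }k.\tag{19}$$

For the heat equation, every hypersurface whose normal has a nonzero spatial component is noncharacteristic. So Holmgren's theorem propagates vanishing through a phase on the same time interval. The extension argument of Lemma 10 carries it across interfaces and inward from zero Cauchy data. Under the hypotheses of Theorem 1, it follows that
$$u_1=u_2\quad\text{in }W\times(0,t_0).\tag{20}$$
Fix a ball $V\Subset\mathcal C$.

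**Proof of Theorem 1 when $f\ge0$.** The Robin heat semigroup preserves positivity, so $u_j\ge0$. Moreover $u_1$ is not identically zero in $V\times(0,t_0)$, since unique continuation would then give $f=0$. Hence, for some $t_1<t_0$ and $c_0>0$,
$$N(\tau):=\int_V\widehat u_1(x,\tau^2)\,dx\ge c_0e^{-t_1\tau^2}.$$
Put $w_j=\widehat u_j(\cdot,\tau^2)/N(\tau)$. By (19) and (20),
$$\|w_1-w_2\|_{L^2(W)}=O(e^{-(t_0-t_1)\tau^2}),\qquad\int_Vw_j\to1.\tag{21}$$
We show that each $w_j$ is a regular family.

Moser's Harnack inequality holds on balls of radius comparable to $1/\tau$, with a constant independent of $\tau$. It also holds up to $\partial D_j$: multiplication by a fixed positive function turns the Robin condition into a Neumann condition, and one then flattens the boundary and reflects. Chaining these balls gives, on compact subsets of $X_j$,
$$|\log w_j(x,\tau)-\log w_j(x',\tau)|\le C(1+\tau|x-x'|).\tag{22}$$
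Together with (21), this gives $|\log w_j|\le C\tau$ on such sets.

Split the time integral at $t_0$. Positivity and (19) give
$$|\partial_\tau^k[\widehat u_j(\cdot,\tau^2)]|\le C_k\tau^k\,\widehat u_j(\cdot,\tau^2)+O_{L^2}(\tau^ke^{-t_0\tau^2}),\qquad|\partial_\tau^kN|\le C_k\tau^kN.$$
Thus $w_j$ is a family. By (22), its arrival function is
$$T_j(x)=\liminf_{\tau\to\infty}\big(-\tau^{-1}\log w_j(x,\tau)\big),$$
and it is finite and locally Lipschitz on $X_j$.

It remains to obtain the sharp gradient bound. Take a ball $B(x,R)$ inside a non-cavity phase and $\sigma>\sup_{B(x,R)}s_j$. Write $r=|x'-x|$. For fixed $\varepsilon>0$ and large $\tau$, the function $e^{-\sigma\tau r}-e^{-\sigma\tau R}$ is a subsolution in $\varepsilon<r<R$. The maximum principle gives
$$w_j(x',\tau)\ge\Big(\min_{\partial B(x,\varepsilon)}w_j\Big)\big(e^{-\sigma\tau r}-e^{-\sigma\tau R}\big).$$
By (22), $T_j(x')\le T_j(x)+C\varepsilon+\sigma|x'-x|$. Letting $\varepsilon\to0$ and shrinking the ball proves $|\nabla T_j|\le s_j$.

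Corollary 9 and (21) now give $a_1=a_2$. If $\rho_1\ne\rho_2$ somewhere, then by (20) the solution $u_1$ has zero Cauchy data on an open piece of $\partial D_1$ for $0<t<t_0$. Unique continuation would give $f=0$. Hence $\rho_1=\rho_2$. ∎

**Proof of Theorem 1 for finite sums.** Write $f=\sum_{i=1}^l\varphi_i(t)g_i(x)$, where the $g_i\in L^2(\partial\Omega)$ are linearly independent and the $\varphi_i\in L^2(0,t_0)$ are not all zero. We construct a nonzero wave in each medium such that the two agree in $V$.

For large $\tau$, let $v_j^i(\tau)$ solve, in medium $j$,
$$\mathcal E_\tau(v_j^i,v)=\int_{\partial\Omega}g_iv\,dS\quad\text{for all }v\in H^1.$$
This function has two interpretations.

- It equals $\widehat{k_j^i}(\tau^2)$, where $k_j^i$ is the heat response to the impulse $\delta(t)g_i$. The spectral theorem gives $\|k_j^i(t)\|_{L^2}\le Ct^{-1/2}e^{Ct}$, and $u_j=\sum_ik_j^i*\varphi_i$.
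- The function $\tau^{-4}v_j^i(\tau)$ is the Laplace transform of the wave with Neumann data $g_i\,t_+^3/6$.

For $\psi\in L^2(V)$, put $m_i^\psi(t)=\int_V(k_1^i-k_2^i)\psi\,dx$. By (20),
$$\sum_im_i^\psi*\varphi_i=0\quad\text{on }(0,t_0).$$
Choose any $\psi_1,\dots,\psi_l$. Let $\Theta$ be the determinant of the matrix $(m_i^{\psi_r})$, with convolution as the product. Cramer's rule gives $\Theta*\varphi_i=0$ on $(0,t_0)$ for every $i$. By Titchmarsh's convolution theorem, the infima of supports add under convolution. So $\Theta$ vanishes on some interval $(0,\varepsilon)$, and
$$\det\big(\tau^{-4}\widehat{m_i^{\psi_r}}(\tau^2)\big)=\tau^{-4l}\,\widehat\Theta(\tau^2)=O(e^{-\varepsilon\tau^2}).\tag{23}$$

Let $\mathcal R$ be the ring of Laplace transforms, in the variable $\tau$, of real continuous functions that vanish for $t\le0$ and grow at most exponentially. Its elements are analytic for large $\tau$, so it has no zero divisors. By the second interpretation, the matrix entries in (23) belong to $\mathcal R$. So does the determinant, which is therefore zero by (18).

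Hence the rows $\big(\tau^{-4}\widehat{m_i^\psi}(\tau^2)\big)_{i=1}^l$, for $\psi\in L^2(V)$, span a proper subspace over the fraction field of $\mathcal R$. Clearing denominators, we find $\kappa_1,\dots,\kappa_l\in\mathcal R$, not all zero, such that
$$\sum_i\kappa_i(\tau)\,\tau^{-4}v_1^i(\tau)=\sum_i\kappa_i(\tau)\,\tau^{-4}v_2^i(\tau)\quad\text{in }V.$$
The two sides are Laplace transforms of waves in the two media. These waves are nonzero, because the $g_i$ are independent. They agree in $V\times\mathbb R$, so Theorem 2 applies. ∎

**Proof of Theorem 4(b).** Let $\tilde u_j$ be the wave with Neumann data $g\,t_+^3/6$. The two interpretations above and (19) give, in $L^2(\Sigma)$,
$$\int_0^{t_0}e^{-\tau^2t}(u_1-u_2)\,dt=\tau^4\,\widehat\varphi(\tau^2)\int_0^\infty e^{-\tau t}(\tilde u_1-\tilde u_2)\,dt+O(e^{-t_0\tau^2}).$$
By Theorem 4(a), the time support of $(\tilde u_1-\tilde u_2)|_\Sigma$ begins at $2L$. The formula follows from (18) and the hypothesis on $\varphi$. ∎
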